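\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cau}{\mathcal{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\tac}{_{\mathrm{tac}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The tacnode kernel: a direct proof that the Riemann-Hilbert
and Airy resolvent formulas agree}
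\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the correlation kernel of non-intersecting Brownian motions near a
tacnode. Delvaux, Kuijlaars and Zhang wrote this kernel in terms of a
$4\times4$ Riemann-Hilbert problem, while Ferrari and Vet\H o wrote it in terms
of the resolvent of the Airy operator on a half-line. Delvaux proved that the
two formulas agree, using a Lax system for the Painlev\'e~II equation.

We give a short proof of his theorem, for all values of the parameters. We solve
the Riemann-Hilbert problem by Airy functions and one Cauchy integral, and we
read off the kernel from a difference quotient of that integral. Neither a Lax
system nor a Painlev\'e function is needed, and the solvability of the
Riemann-Hilbert problem is obtained on the way.
\end{abstract}

\section{Introduction}

Take a large number of Brownian bridges, conditioned not to meet and divided
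into two groups with different endpoints. If the groups are far apart, then each
of them sweeps out an ellipse in the time-space plane. At a critical distance
the ellipses become tangent, and the point of tangency is called a tacnode. Near
this point the positions of the paths are described by a determinantal point
process, whose correlation kernel is the \emph{tacnode kernel}.

This kernel has been computed in two ways. Delvaux, Kuijlaars and
Zhang~\cite{DKZ} found a formula $K\tac$ involving a Riemann-Hilbert problem (RH
problem) of size $4\times4$, to which Duits and Geudens~\cite{DG} added a time
parameter $\tau$. It is the starting point of recent asymptotic studies such
as~\cite{Xu,YZ}. Formulas involving the resolvent of the Airy operator were
found for two groups of equal size in~\cite{AFvM,AJvM,Joh}. Ferrari and
Vet\H o~\cite{FV} obtained such a formula $\mathcal L\tac$ for groups of
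arbitrary relative size.

Delvaux~\cite{Del} proved that $K\tac=\mathcal L\tac$. He derives a Lax system
from the RH problem and, building on~\cite{DKZ,DG}, expresses its coefficients
through the Hastings-McLeod solution of Painlev\'e~II. With the differential
identities of Tracy and Widom he checks that certain Airy resolvent expressions
solve the resulting equations. He then differentiates both kernels with respect
to a parameter, compares the results, and integrates back from infinity.
Kuijlaars~\cite{Kui} extended the Airy resolvent expressions to all entries of
the RH matrix, and Liechty and Wang~\cite{LW} wrote that matrix as an integral
transform of the $2\times2$ Flaschka-Newell matrix. Both papers rest on the same
Lax system, and we know of no earlier proof of the equality that avoids it.

The proof in this paper works with the jumps instead. When all of them are
collected on the real line, they combine into the first of the matrices
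\begin{equation}\label{eq:twojumps}
J=\begin{pmatrix}1&0&1&1\\0&1&1&1\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad
J_{\Ai}=\begin{pmatrix}1&0&1&0\\0&1&0&1\\0&0&1&0\\0&0&0&1\end{pmatrix}.
\end{equation}
The second one is the jump of two uncoupled Airy parametrices, one for each
ellipse. The two missing entries can be supplied by a Cauchy integral, whose
density must solve a pair of linear equations. Since the convolution of two Airy
functions is an Airy function, these equations are solved by the Airy resolvent.
The kernel $K\tac$ satisfies the same equations with another right hand side,
and this gives $\mathcal L\tac$. We use only classical facts on the Airy
function, and no result from the papers mentioned so far.

\begin{remark}
The tools are borrowed. The passage between a Cauchy integral and linear
integral equations is that of the theory of integrable operators of Its,
Izergin, Korepin and Slavnov~\cite{IIKS}, see also~\cite{Dei}. Its combination
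with a single Airy parametrix is familiar, see e.g.~\cite{CG}. A jump with a
rank-one corner, as in $J$, occurs for finitely many paths in the
Christoffel-Darboux formula of Daems and Kuijlaars~\cite{DK}. On the side of the
Airy resolvents, the right hand side of \eqref{eq:block} below appears in
expanded form in~\cite[proof of Prop.~1.2]{FV}, and the block operator in it is
a corner of an operator of Bertola and Cafasso~\cite{BC}. What we add is the
direct passage from the tacnode RH problem to this block operator.
\end{remark}

\section{Statement of results}

\subsection{The two kernels}

We take the definitions and normalizations from~\cite{Del}.

\subsubsection{The Riemann-Hilbert kernel $K\tac$}

Let $0<\mu_1<\mu_2<\pi/3$. Let $\Gamma_0,\dots,\Gamma_4$ be the rays from the
origin with arguments $0$, $\mu_1$, $\mu_2$, $\pi-\mu_2$, $\pi-\mu_1$, and put
$\Gamma_{k+5}=-\Gamma_k$. The sector between $\Gamma_k$ and $\Gamma_{k+1}$ is
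called $\Omega_k$, with indices modulo $10$. We write $e_1,\dots,e_4$ for the
standard basis of $\C^4$ and $E_{jk}=e_je_k^T$. The jump matrices are
\begin{equation}\label{eq:jumps}
\begin{aligned}
J_0&=E_{13}-E_{31}+E_{22}+E_{44},&\qquad J_5&=E_{42}-E_{24}+E_{11}+E_{33},\\
J_1&=J_9=I+E_{31},& J_4&=J_6=I-E_{42},\\
J_8&=J_2^{-1}=I+E_{21}-E_{34},& J_3&=J_7^{-1}=I+E_{12}-E_{43}.
\end{aligned}
\end{equation}
Given $r_1,r_2>0$ and $s_1,s_2,\tau\in\R$ we put, with principal branches,
\begin{align*}
\theta_{1,3}(z)&=\mp\left(\tfrac23r_1(-z)^{3/2}+2s_1(-z)^{1/2}\right)+r_1^2\tau z,\\
\theta_{2,4}(z)&=\mp\left(\tfrac23r_2z^{3/2}+2s_2z^{1/2}\right)-r_2^2\tau z,
\end{align*}
where the upper signs belong to $\theta_1$ and $\theta_2$, and
\[
Z(z)=\diag\bigl((-z)^{-\frac14},z^{-\frac14},(-z)^{\frac14},z^{\frac14}\bigr)
\frac1{\sqrt2}
\begin{pmatrix}1&0&-i&0\\0&1&0&i\\-i&0&1&0\\0&i&0&1\end{pmatrix}
\diag\bigl(e^{\theta_1},\dots,e^{\theta_4}\bigr).
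\]

\begin{rhp}\label{rhp:M}
Find a $4\times4$ matrix valued function $M$ with the following properties.
\begin{itemize}
\item[(1)] $M$ is analytic in each sector $\Omega_k$ and bounded near $0$.
\item[(2)] On $\Gamma_k\setminus\{0\}$ it has continuous boundary values $M_+$
from $\Omega_k$ and $M_-$ from $\Omega_{k-1}$, and $M_+=M_-J_k$.
\item[(3)] There are constant matrices $M_1,M_2$ such that, uniformly as
$z\to\infty$,
\[ M(z)=\left(I+M_1z^{-1}+M_2z^{-2}+O(z^{-3})\right)Z(z). \]
\end{itemize}
\end{rhp}

The next statement is known from~\cite{DKZ,DG,Del}. We will prove it again by
constructing the solution.

\begin{proposition}\label{prop:solv} (Existence and uniqueness.)
RH problem~\ref{rhp:M} has exactly one solution. Its restriction to $\Omega_2$
extends to an entire, everywhere invertible matrix function $\widehat M$.
\end{proposition}

The first kernel is the entire function of $u$ and $v$ given by
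\begin{equation}\label{eq:Ktac}
K\tac(u,v)=\frac{(e_3+e_4)^T\,\widehat M(v)^{-1}\widehat M(u)\,(e_1+e_2)}
{2\pi i(u-v)}.
\end{equation}

\subsubsection{The Airy resolvent kernel $\mathcal L\tac$}

On $H=L^2([0,\infty))$ we use the bilinear pairing
$\langle f,g\rangle=\int_0^\infty f(x)g(x)\ud x$. For $\sigma\in\R$ let $\A$ be
the symmetric operator on $H$ with kernel $\Ai(x+y+\sigma)$. Its square is the
Airy operator shifted by $\sigma$, which is called $\mathbf K_{\Ai,\sigma}$
in~\cite{Del}. The Airy resolvent $(\Id-\A^2)^{-1}$ exists because
$\|\A\|<1$.\footnote{We recall the standard argument. On $L^2(\R)$ the kernel
$\Ai(x+y+\sigma)$ defines a unitary operator $\mathbf U$, since the Fourier
transform of $\Ai$ has modulus one. Its compression $\A$ is compact and
self-adjoint. If $\A h=\pm h$, then $\|\A h\|=\|\mathbf Uh\|$, so the entire
function $\mathbf Uh$ vanishes on the negative axis. Hence $h=0$.}

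Let $\lambda>0$ and $\Sigma,\tau\in\R$, and set
\begin{equation}\label{eq:CsigmaFV}
C=(1+\lambda^{-1/2})^{1/3},\qquad \sigma=\lambda^{1/2}C^2\Sigma .
\end{equation}
Define elements of $H$ by
\begin{align*}
b_{\tau,z}(x)&=e^{-\tau y+\tau^3/3}\Ai(y),& y&=z+Cx+\Sigma+\tau^2,\\
\widetilde b_{\tau,z}(x)&=e^{-\sqrt\lambda\,\tau\widetilde y+\lambda\tau^3/3}
\Ai(\lambda^{1/6}\widetilde y),&
\widetilde y&=-z+Cx+\sqrt\lambda\,(\Sigma+\tau^2),
\end{align*}
and $\mathcal A_{\tau,z}=b_{\tau,z}-\lambda^{1/6}\A\widetilde b_{\tau,z}$. The
single-time kernel of Ferrari and Vet\H o is
\begin{equation}\label{eq:Ltac}
\mathcal L\tac(u,v)=
C\lambda^{1/3}\bigl\langle\widetilde b_{\tau,u},\widetilde b_{-\tau,v}\bigr\rangle
+C\bigl\langle\mathcal A_{\tau,u},(\Id-\A^2)^{-1}\mathcal A_{-\tau,v}\bigr\rangle .
\end{equation}
This is the form used in~\cite{Del}. The original form in~\cite{FV} is covered
by Remark~\ref{rem:FV}.

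\subsection{Equality of the kernels}

Our goal is the main theorem of Delvaux~\cite[Theorem~2.4]{Del}.

\begin{theorem}\label{thm:main} (Equality of the kernels.)
Let $\lambda>0$ and $\Sigma,\tau\in\R$, and choose
\begin{equation}\label{eq:dictionary}
r_1=\lambda^{1/4},\qquad r_2=1,\qquad
s_1=\tfrac12\lambda^{3/4}(\Sigma+\tau^2),\qquad s_2=\tfrac12(\Sigma+\tau^2).
\end{equation}
Then $K\tac(u,v)=\mathcal L\tac(u,v)$ for all $u,v\in\C$.
\end{theorem}

It is easier to keep $r_1,r_2,s_1,s_2,\tau$ arbitrary, so that both groups of
paths play the same role. For $j\in\{1,2\}$ we write $j^*=3-j$ and
$\varepsilon_j=(-1)^j$. Put
\begin{equation}\label{eq:Csigma}
C=(r_1^{-2}+r_2^{-2})^{1/3},\qquad
\sigma=C^{-1}\left(\frac{2s_1}{r_1}+\frac{2s_2}{r_2}-(r_1^2+r_2^2)\tau^2\right).
\end{equation}
Under \eqref{eq:dictionary} we get $C^3=1+\lambda^{-1/2}$ and
$C\sigma=(1+\sqrt\lambda)\Sigma$, which is \eqref{eq:CsigmaFV}. With
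\[ B_{r,\tau}(y)=r^{2/3}e^{-r^2\tau y+r^4\tau^3/3}\Ai(r^{2/3}y) \]
we define $\phi_{j,z},\psi_{j,z}\in H$ by
\begin{equation}\label{eq:phipsi}
\begin{aligned}
\phi_{j,z}(x)&=\sqrt C\,B_{r_j,\tau}(\varepsilon_jz+Cx+2s_j/r_j),\\
\psi_{j,z}(x)&=\sqrt C\,B_{r_j,-\tau}(\varepsilon_jz+Cx+2s_j/r_j).
\end{aligned}
\end{equation}
The pairs $\phi_z=(\phi_{1,z},\phi_{2,z})$ and $\psi_z=(\psi_{1,z},\psi_{2,z})$
lie in $H\oplus H$. On this space we use the sum of the two pairings, and the
invertible operator
\begin{equation}\label{eq:G}
\G=\begin{pmatrix}\Id&\A\\\A&\Id\end{pmatrix},\qquad
\G^{-1}=(\Id-\A^2)^{-1}\begin{pmatrix}\Id&-\A\\-\A&\Id\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:block} (Block formula.)
For all $r_1,r_2>0$, $s_1,s_2,\tau\in\R$ and $u,v\in\C$,
\begin{equation}\label{eq:block}
K\tac(u,v)=\bigl\langle\phi_u,\G^{-1}\psi_v\bigr\rangle .
\end{equation}
\end{theorem}

\subsection{Entries of the RH matrix and the rank $2$ property}

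The proof in~\cite{Del} passes through Airy resolvent formulas for entries of
$\widehat M$ and a rank-$2$ formula for the derivative of the kernel
\cite[Theorems~2.10 and~2.5]{Del}. We do not need these formulas, but they
follow quickly from our construction.

\begin{corollary}\label{cor:more}
Let $\gamma_j=\sqrt{2\pi/(Cr_j)}\,\exp(2r_js_j\tau-r_j^4\tau^3/3)$ and
$p_j(z;\tau)=\widehat M_{j1}(z)+\widehat M_{j2}(z)$. Then for $j,k\in\{1,2\}$,
\begin{align}
\widehat M_{jk}(z)&=\gamma_j\,\bigl[(\G^{-1})_{jk}\,\phi_{k,z}\bigr](0),
\label{eq:entries}\\
\frac{\partial}{\partial s_j}K\tac(u,v)&=-\frac1\pi\,p_j(u;\tau)\,p_j(v;-\tau).
\label{eq:rank}
\end{align}
\end{corollary}

\subsection{Outline of the paper}

Section~\ref{sec:prep} contains two lemmas on Airy functions. We construct $M$
in Section~\ref{sec:solv} and compute the kernel in Section~\ref{sec:main},
which completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:more} is
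proved in Section~\ref{sec:cor}.

\section{Preparations}\label{sec:prep}

Let $\omega=e^{2\pi i/3}$. We use the classical identities
\begin{gather}
\Ai(\zeta)=\frac1{2\pi i}\int_{\rho-i\infty}^{\rho+i\infty}e^{q^3/3-q\zeta}\ud q
\qquad(\rho>0),\label{eq:Aint}\\
\Ai(\zeta)+\omega\Ai(\omega\zeta)+\omega^2\Ai(\omega^2\zeta)=0,\label{eq:Aconn}\\
\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)=(x-y)\int_0^\infty\Ai(x+t)\Ai(y+t)\ud t,
\label{eq:ACD}
\end{gather}
and the asymptotic series, with $\xi=\frac23\zeta^{3/2}$ and certain constants
$c_n,d_n$,
\begin{equation}\label{eq:Aasy}
\Ai(\zeta)\sim\frac{\zeta^{-1/4}e^{-\xi}}{2\sqrt\pi}
\Bigl(1+\sum_{n\ge1}\frac{c_n}{\xi^n}\Bigr),\qquad
\Ai'(\zeta)\sim-\frac{\zeta^{1/4}e^{-\xi}}{2\sqrt\pi}
\Bigl(1+\sum_{n\ge1}\frac{d_n}{\xi^n}\Bigr),
\end{equation}
which hold uniformly in closed subsectors of $|\arg\zeta|<\pi$. See
\cite[Ch.~9]{DLMF}; for \eqref{eq:ACD}, shift $x$ and $y$ by $t$ on the left and
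differentiate in $t$.

\subsection{Two uncoupled Airy parametrices}

We call a matrix function on $\bigcup_k\Omega_k$ \emph{normalized} if it has a
uniform asymptotic series $I+\sum_{n\ge1}X_nz^{-n}$ at infinity, with the same
coefficients in all sectors. Products of normalized functions are normalized.
Put
\[
S_0=J_1^{-1},\quad S_4=J_4,\quad S_5=J_6^{-1},\quad S_9=J_9,\qquad
S_k=I\ \text{ for the other }k.
\]
The next lemma describes two copies of the usual Airy parametrix. We include the
proof in order to fix the constants.

\begin{lemma}\label{lem:P}
There are entire invertible $4\times4$ matrix functions $P^+$, $P^-$ such that:
\begin{itemize}
\item[(a)] $P^+=P^-J_{\Ai}$, with $J_{\Ai}$ as in \eqref{eq:twojumps}.
\item[(b)] The function that equals $P^\pm S_kZ^{-1}$ in $\Omega_k$, where $\pm$
is the sign of $\Im z$, is normalized.
\item[(c)] For $j=1,2$, the columns $f_j=P^+e_j$ and the rows
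$g_j=e_{j+2}^T(P^+)^{-1}$ satisfy
\begin{equation}\label{eq:gf}
g_j(v)f_j(u)=2\pi i(u-v)\langle\phi_{j,u},\psi_{j,v}\rangle,\qquad
g_{j^*}(v)f_j(u)=0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
We first build one $2\times2$ block. For $r>0$ and $s\in\R$ let
$\zeta(z)=r^{2/3}(z+2s/r)$, $\kappa=\sqrt{2\pi}\,r^{1/6}$ and
\[
y=\kappa\Ai(\zeta),\qquad y^+=-\kappa\omega^2\Ai(\omega^2\zeta),\qquad
y^-=\kappa\omega\Ai(\omega\zeta).
\]
Write $\mathbf y=(y,-iy'/r)^T$, where $y'=\mathrm dy/\mathrm dz$, define
$\mathbf y^\pm$ likewise, and let $N^\pm$ be the matrix with columns $\mathbf y$
and $\mathbf y^\pm$. By \eqref{eq:Aconn} we have $y=y^+-y^-$, so that
$N^+=N^-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

Let $w=z^{1/2}$ and $\theta=\frac23rw^3+2sw$. For large $z$, the difference
$\frac23\zeta^{3/2}-\theta$ is an odd power series in $1/w$. Hence
\eqref{eq:Aasy} gives formal power series $\alpha(w),\beta(w)$ in $1/w$, with
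constant term $1$, such that
\[
\mathbf y\sim\frac{e^{-\theta}}{\sqrt2}
\begin{pmatrix}z^{-1/4}\alpha(w)\\ iz^{1/4}\beta(w)\end{pmatrix},\qquad
\mathbf y^\pm\sim\frac{e^{\theta}}{\sqrt2}
\begin{pmatrix}iz^{-1/4}\alpha(-w)\\ z^{1/4}\beta(-w)\end{pmatrix}.
\]
The second expansion holds for $0\le\pm\arg z\le\pi$, and the first for
$|\arg z|\le\pi-\mu_1$. In the two remaining sectors
$\pi-\mu_1\le\pm\arg z\le\pi$, the first expansion holds for
$\mathbf y\mp\mathbf y^\pm=\mp\mathbf y^\mp$ instead of $\mathbf y$. Let
\[
Z_0=\diag(z^{-1/4},z^{1/4})\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}
\diag(e^{-\theta},e^\theta).
\]
Splitting $\alpha$ and $\beta$ into even and odd parts, we find for
$\pm\Im z\ge0$ that
\begin{equation}\label{eq:Nasy}
N^\pm Z_0^{-1}\sim
\begin{pmatrix}\alpha_{\rm even}&-i\alpha_{\rm odd}/w\\
iw\beta_{\rm odd}&\beta_{\rm even}\end{pmatrix},
\end{equation}
where $N^\pm$ is replaced by
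$N^\pm\left(\begin{smallmatrix}1&0\\\mp1&1\end{smallmatrix}\right)$ in the two
remaining sectors. The right hand side is a power series in $1/z$. Its constant
term $L$ is lower triangular with unit diagonal.

The determinant of $N^\pm$ is a multiple of a Wronskian, hence constant, and it
equals $1$ by \eqref{eq:Nasy}. So \eqref{eq:ACD} yields
\begin{equation}\label{eq:NN}
\begin{aligned}
\bigl(N^\pm(v)^{-1}N^\pm(u)\bigr)_{21}
&=\frac ir\bigl(y(u)y'(v)-y'(u)y(v)\bigr)\\
&=2\pi i(u-v)\,r^{2/3}\int_0^\infty\Ai(\zeta(u)+t)\Ai(\zeta(v)+t)\ud t.
\end{aligned}
\end{equation}

Now let $N_j^\pm,L_j$ correspond to $(r_j,s_j)$, and let $\Delta=\diag(1,-1)$.
Define $P^\pm(z)$ to be
\begin{align*}
&e^{r_1^2\tau z}\,\Delta L_1^{-1}N_1^\mp(-z)\Delta
&&\text{in rows and columns }1,3,\\
&e^{-r_2^2\tau z}\,L_2^{-1}N_2^\pm(z)&&\text{in rows and columns }2,4,
\end{align*}
and zero elsewhere. Part (a) follows from the relation between $N^+$ and $N^-$.
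The same recipe with $Z_0$ in place of $L^{-1}N^\pm$ produces $Z$, so (b)
follows from \eqref{eq:Nasy}. The second identity in \eqref{eq:gf} is the block
structure. The first is \eqref{eq:NN} after the substitution $t=r_j^{2/3}Cx$;
for $j=1$ the signs coming from $\Delta$ and from $z\mapsto-z$ cancel.
\end{proof}

\subsection{Airy transforms and a Cauchy integral}

An affine change of variable in \eqref{eq:Aint} gives
\begin{equation}\label{eq:Bint}
B_{r,\pm\tau}(y)=\frac1{2\pi i}\int_{\rho-i\infty}^{\rho+i\infty}
\exp\Bigl(\frac{q^3}{3r^2}\mp\tau q^2+r^2\tau^2q-qy\Bigr)\ud q,
\qquad\rho>r^2|\tau|.
\end{equation}
The integrand has Gaussian decay. Thus $B_{r,\pm\tau}(y)$ and its derivatives
are $O(e^{-\rho\Re y})$ in every horizontal strip. In particular, for every
large $\rho$ and for $z$ in such a strip,
\begin{equation}\label{eq:bound}
|\phi_{j,z}(x)|+|\psi_{j,z}(x)|\le
\mathrm{const}\cdot e^{-\rho(\varepsilon_j\Re z+Cx)},\qquad x\ge0.
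\end{equation}

Let $\X_j$ be the space of entire functions $F$ such that
$e^{\rho\varepsilon_jz}F(z)$ is bounded in the strip $|\Im z|\le1$ for every
large $\rho$. The entries of $f_j$ and $g_j$ belong to $\X_j$, being linear
combinations of $B_{r_j,\pm\tau}$ and $B_{r_j,\pm\tau}'$ at the point
$\varepsilon_jz+2s_j/r_j$. By taking two values of $\rho$ that differ by $\pm1$
we see that
\begin{equation}\label{eq:decay}
F_1(z)F_2(z)=O(e^{-|\Re z|})\quad\text{for }|\Im z|\le1,\qquad
\text{if }F_1\in\X_1,\ F_2\in\X_2 .
\end{equation}
The same choice in \eqref{eq:bound} shows that all single and double integrals
in the rest of this section converge absolutely. We can therefore define maps
$\Phi_j:H\to\X_j$ and $\Psi_j:\X_{j^*}\to H$ by
\[
(\Phi_jh)(z)=\langle\phi_{j,z},h\rangle,\qquad
(\Psi_jF)(x)=\int_\R\psi_{j,t}(x)F(t)\ud t,
\]
and for $F_1\in\X_1$, $F_2\in\X_2$ a row vector
\[
\Cau[F_1,F_2](z)=\frac1{2\pi i}\int_\R
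\frac{F_1(t)g_2(t)+F_2(t)g_1(t)}{t-z}\ud t,\qquad z\in\C\setminus\R.
\]
We apply these operations to column vectors entry by entry. For columns
$F_1,F_2$ of length four, $\Cau[F_1,F_2]$ is a $4\times4$ matrix.

\begin{lemma}\label{lem:key}
For $j=1,2$ we have
\begin{align}
\Psi_j\Phi_{j^*}&=\A,\label{eq:key1}\\
\Cau[F_1,F_2]\,f_j&=-\Phi_j\Psi_jF_{j^*}\qquad\text{on }\C\setminus\R.
\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Bint}, $e^{\rho y}B_{r,\pm\tau}(y)$ is the Fourier transform of a
Schwartz function, so the convolution theorem applies. The terms $\tau q^2$
cancel, and for $a\in\R$ we get
\begin{align*}
\int_\R B_{r_1,\mp\tau}(a-y)B_{r_2,\pm\tau}(y)\ud y
&=\frac1{2\pi i}\int_{\rho-i\infty}^{\rho+i\infty}
e^{C^3q^3/3+(r_1^2+r_2^2)\tau^2q-qa}\ud q\\
&=C^{-1}\Ai\Bigl(\frac{a-(r_1^2+r_2^2)\tau^2}{C}\Bigr).
\end{align*}
In view of \eqref{eq:Csigma} and \eqref{eq:phipsi}, this says that
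\begin{equation}\label{eq:overlap}
\int_\R\psi_{j,t}(x)\,\phi_{j^*,t}(y)\ud t=\Ai(x+y+\sigma),
\end{equation}
which gives \eqref{eq:key1}. By \eqref{eq:gf}, the left hand side of
\eqref{eq:key2} at the point $z$ is
\[
-\int_\R F_{j^*}(t)\langle\phi_{j,z},\psi_{j,t}\rangle\ud t
=-\langle\phi_{j,z},\Psi_jF_{j^*}\rangle. \qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:solv}}\label{sec:solv}

\subsection{Coupling the two parametrices}

Since $\G$ is invertible, there are columns $h_1,h_2\in H^4$ with
\begin{equation}\label{eq:h}
h_j+\A h_{j^*}=\Psi_jf_{j^*},\qquad j=1,2.
\end{equation}
We define
\begin{equation}\label{eq:R}
F_j=f_j-\Phi_jh_j,\qquad R=I+\Cau[F_1,F_2].
\end{equation}
By \eqref{eq:key1} and \eqref{eq:h} we have $\Psi_jF_{j^*}=h_j$. Hence
\eqref{eq:key2} gives
\begin{equation}\label{eq:Rf}
Rf_j=f_j-\Phi_jh_j=F_j.
\end{equation}

By \eqref{eq:decay} we may move the line of integration in $R(z)$ to
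$\Im t=\mp1$ when $\pm\Im z>0$. This shows that $R$ has continuous limits
$R_\pm$ on $\R$ from the upper and lower half-planes. Expanding $1/(t-z)$ in
powers of $1/z$, with $|t-z|\ge1$ in the remainder, shows that $R$ is
normalized; the moments of the density are the same on both lines. The
Sokhotski-Plemelj formula and \eqref{eq:Rf} give
$R_+-R_-=R_-(f_1g_2+f_2g_1)$, that is,
\begin{equation}\label{eq:Rjump}
R_+P^+=R_-P^+(I+E_{14}+E_{23})=R_-P^-J\qquad\text{on }\R,
\end{equation}
where $J=I+(e_1+e_2)(e_3+e_4)^T$ is the matrix in \eqref{eq:twojumps}. In
particular $\det R$ has no jump, so $\det R\equiv1$ by Liouville's theorem.

\subsection{Return to the ten rays}

Let $U_k=J_8$ for $k=8,9,0,1$, let $U_k=J_3$ for $k=3,4,5,6$, and let
$U_2=U_7=I$. We claim that RH problem~\ref{rhp:M} is solved by
\begin{equation}\label{eq:M}
M=RP^\pm U_kS_k\quad\text{in }\Omega_k,\qquad\pm=\text{the sign of }\Im z.
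\end{equation}

Property (1) is clear. The jumps on the eight non-real rays hold because
$U_kS_k=U_{k-1}S_{k-1}J_k$ for $k\ne0,5$. The jump conditions on $\Gamma_0$ and
$\Gamma_5$ read
\[
R_+P^+=R_-P^-\,J_8(J_9J_0J_1)J_8^{-1},\qquad
R_-P^-=R_+P^+\,J_3(J_4J_5J_6)J_3^{-1}.
\]
From \eqref{eq:jumps} we find $J_9J_0J_1=I+E_{13}$ and $J_4J_5J_6=I-E_{24}$, and
then
\[ J_8(I+E_{13})J_8^{-1}=J,\qquad J_3(I-E_{24})J_3^{-1}=J^{-1}. \]
So both conditions reduce to \eqref{eq:Rjump}, and (2) holds.

For (3), note that $U_k$ commutes with $S_k$. Therefore
\[ MZ^{-1}=R\cdot(P^\pm S_kZ^{-1})\cdot(ZU_kZ^{-1})\qquad\text{in }\Omega_k. \]
The first two factors are normalized, and the third is exponentially close to
$I$. Indeed, for $\mu=|\arg z|\le\mu_2$ the matrix $ZJ_8Z^{-1}-I$ is
$O\bigl(|z|^{1/2}(|e^{\theta_2-\theta_1}|+|e^{\theta_3-\theta_4}|)\bigr)$, and
both exponents have real part
\[
-\tfrac23\left(r_1\sin\tfrac{3\mu}2+r_2\cos\tfrac{3\mu}2\right)|z|^{3/2}+O(|z|)
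\le-\tfrac23\min(r_1,r_2)|z|^{3/2}+O(|z|).
\]
The same estimate holds for $ZJ_3Z^{-1}-I$ when $\mu=|\arg(-z)|\le\mu_2$, with
the exponents $\theta_1-\theta_2$, $\theta_4-\theta_3$ and with $r_1,r_2$
interchanged. This proves the claim.

If $\widetilde M$ is any solution, then $\widetilde MM^{-1}$ has no jumps, is
bounded near $0$ and tends to $I$ at infinity. Hence $\widetilde M=M$. Finally,
by \eqref{eq:Rjump} the invertible matrices $RP^+$ in the upper half-plane and
$RP^-J$ in the lower half-plane fit together to an entire function. This is
$\widehat M$. \qed

\section{Proofs of Theorems~\ref{thm:block} and~\ref{thm:main}}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:block}}

Both sides of \eqref{eq:block} are entire in $v$, so we may fix $v$ with
$\Im v>0$. In the upper half-plane $\widehat M=RP^+$. Hence \eqref{eq:Rf} shows
that $F_1,F_2$ are the first two columns of $\widehat M$. Moreover, the row
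vector $\ell=(e_3+e_4)^T\widehat M(v)^{-1}$ satisfies
\begin{equation}\label{eq:ell}
\ell R(v)=g_1(v)+g_2(v),\qquad\ell F_1(v)=\ell F_2(v)=0.
\end{equation}
Thus the scalar function
\[ m_j(u)=\frac{\ell F_j(u)}{2\pi i(u-v)} \]
belongs to $\X_j$, and $K\tac(u,v)=m_1(u)+m_2(u)$ by \eqref{eq:Ktac}.

Since $\frac1{t-u}-\frac1{t-v}=\frac{u-v}{(t-u)(t-v)}$, the definition
\eqref{eq:R} of $R$ gives, for non-real $u\ne v$,
\[ \frac{\ell R(u)-\ell R(v)}{2\pi i(u-v)}=\Cau[m_1,m_2](u). \]
Multiply this from the right by $f_j(u)$. Using \eqref{eq:Rf}, \eqref{eq:ell}
and \eqref{eq:gf} on the left hand side, and \eqref{eq:key2} on the right hand
side, we obtain
\[ m_j(u)-\langle\phi_{j,u},\psi_{j,v}\rangle=-(\Phi_j\Psi_jm_{j^*})(u). \]
By continuity this holds for all $u\in\C$. In other words,
\[ m_j=\Phi_j\eta_j,\qquad\text{where}\quad\eta_j=\psi_{j,v}-\Psi_jm_{j^*}\in H. \]
Inserting the first equation in the second and using \eqref{eq:key1}, we find
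\begin{equation}\label{eq:eta}
\eta_1+\A\eta_2=\psi_{1,v},\qquad\A\eta_1+\eta_2=\psi_{2,v}.
\end{equation}
So $\eta=(\eta_1,\eta_2)$ equals $\G^{-1}\psi_v$, and
$K\tac(u,v)=m_1(u)+m_2(u)=\langle\phi_u,\G^{-1}\psi_v\rangle$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:eta} we have $\eta_1=\psi_{1,v}-\A\eta_2$ and
$(\Id-\A^2)\eta_2=\psi_{2,v}-\A\psi_{1,v}$. As $\A$ is symmetric,
\eqref{eq:block} becomes
\begin{equation}\label{eq:schur}
K\tac(u,v)=\langle\phi_{1,u},\psi_{1,v}\rangle+
\bigl\langle\phi_{2,u}-\A\phi_{1,u},\,
(\Id-\A^2)^{-1}(\psi_{2,v}-\A\psi_{1,v})\bigr\rangle.
\end{equation}
For the parameters \eqref{eq:dictionary} we have
$2s_1/r_1=\sqrt\lambda\,(\Sigma+\tau^2)$ and $2s_2/r_2=\Sigma+\tau^2$. Therefore
\[
\phi_{1,z}=\sqrt C\,\lambda^{1/6}\,\widetilde b_{\tau,z},\qquad
\phi_{2,z}=\sqrt C\,b_{\tau,z},\qquad
\phi_{2,z}-\A\phi_{1,z}=\sqrt C\,\mathcal A_{\tau,z},
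\]
and the same holds for $\psi$ with $-\tau$ in place of $\tau$. Hence the right
hand side of \eqref{eq:schur} is \eqref{eq:Ltac}. \qed

\begin{remark}\label{rem:FV}
In our notation, the single-time kernel as originally defined in~\cite{FV} is
\[
\sum_{j=1}^2\Bigl(\langle\phi_{j,u},\psi_{j,v}\rangle+
\bigl\langle\A\phi_{j,u},(\Id-\A^2)^{-1}(\A\psi_{j,v}-\psi_{j^*,v})\bigr\rangle\Bigr).
\]
This is also $\langle\phi_u,\G^{-1}\psi_v\rangle$, by \eqref{eq:G} and the
identity $\Id+\A(\Id-\A^2)^{-1}\A=(\Id-\A^2)^{-1}$.
\end{remark}

\section{Proof of Corollary~\ref{cor:more}}\label{sec:cor}

Multiplication by $L^{-1}$ does not change the first row of $N^\pm$. So for
$j,k\in\{1,2\}$ the $j$th entry of $f_k(z)$ is
$\delta_{jk}\gamma_j\phi_{j,z}(0)$. By \eqref{eq:h} and \eqref{eq:overlap} with
$y=0$, the $j$th entry of $h_k$ is then
$\gamma_j(\G^{-1})_{kj^*}\Ai(\cdot+\sigma)$. Now $\G^{-1}$ is symmetric and
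$\langle h,\Ai(\cdot+\sigma)\rangle=(\A h)(0)$ for $h\in H$. Hence the $j$th
entry of $F_k=f_k-\Phi_kh_k$ is
\[
\widehat M_{jk}(z)=\gamma_j\bigl[\delta_{jk}\phi_{k,z}
-\A(\G^{-1})_{j^*k}\phi_{k,z}\bigr](0).
\]
This is \eqref{eq:entries}, because
$(\G^{-1})_{jk}+\A(\G^{-1})_{j^*k}=\delta_{jk}\Id$.

Next put $\chi=\G^{-1}\phi_u$ and $\eta=\G^{-1}\psi_v$. The derivative
$\frac12Cr_j\,\partial/\partial s_j$ acts as $\partial/\partial x$ on
$\phi_{j,u}(x)$, on $\psi_{j,v}(x)$ and on the kernel of $\A$, and it
annihilates $\phi_{j^*,u}$ and $\psi_{j^*,v}$. Differentiating \eqref{eq:block}
we therefore get
\begin{align*}
\frac{Cr_j}2\,\frac{\partial}{\partial s_j}K\tac(u,v)
&=\bigl\langle(\phi_{j,u}-\A\chi_{j^*})',\eta_j\bigr\rangle
+\bigl\langle\chi_j,(\psi_{j,v}-\A\eta_{j^*})'\bigr\rangle\\
&=\int_0^\infty(\chi_j\eta_j)'(x)\ud x=-\chi_j(0)\eta_j(0).
\end{align*}
Since $\sigma$ is even in $\tau$, formula \eqref{eq:entries} gives
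$p_j(u;\tau)p_j(v;-\tau)=\frac{2\pi}{Cr_j}\chi_j(0)\eta_j(0)$. This proves
\eqref{eq:rank}. \qed

\end{document}
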